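\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand{\Schwartz}{\mathcal{S}}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand\epsilon{\varepsilon}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[A short proof of norm inflation for GT]{A short proof of norm inflation for the Gabitov--Turitsyn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski proved norm inflation in $H^s(\R^d)$ for the Gabitov--Turitsyn equation when $1\le s<s_i=\frac d2-\frac4p$, and for the one-dimensional cubic equation when $s<-\frac32$. We give short proofs of both results by treating the rescaled equation as an ordinary differential equation in a Sobolev space. At negative regularity, one Picard step suffices. At positive regularity, we pass to a zero-dispersion limit whose variance is monotone. We use neither power series nor the energy, and the sign of the dispersion plays no role. The proofs cover the wider ranges $\frac12<s<s_i$ and $s<-\frac76$, with solutions that remain smooth up to the time of inflation.
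\end{abstract}

\maketitle

\section{Introduction}
\noindent
This note concerns the {\em Gabitov--Turitsyn equation}
\begin{equation}\label{GT}\tag{GT}
iu_t+\gamma\Delta u+\int_0^1e^{-i\sigma\Delta}\Big[\big|e^{i\sigma\Delta}u\big|^p\,e^{i\sigma\Delta}u\Big]\,d\sigma=0,\qquad u(0)=u_0,
\end{equation}
posed on $\R^d$, with an even integer $p\ge2$ and net dispersion $\gamma\in\R$. For $d=1$ and $p=2$ it is the averaged equation for pulses in a dispersion-managed optical fiber. Two exponents organize its Cauchy theory:
\[
s_m=\tfrac d2-\tfrac2p\qtq{and}s_i=\tfrac d2-\tfrac4p.
\]
Local well-posedness holds for $s\ge\max(s_m,0)$; see \cite{KM,K}. Kowalski \cite{K} conjectured that the following occurs below $s_i$.

\begin{definition}[Norm inflation]\label{def}
We say that {\em norm inflation occurs in $H^s$} if, for every $\epsilon>0$, there are $u_0\in\Schwartz(\R^d)$, a time $|T|<\epsilon$, and a smooth solution $u$ of \eqref{GT} on the closed interval between $0$ and $T$ such that
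\[
\|u_0\|<\epsilon\qtq{and}\|u(T)\|>\epsilon^{-1},
\]
both for the $H^s$ norm and for the $\dot H^s$ norm.
\end{definition}

Here {\em smooth} means $C^1$ in time with values in every $H^m$. The sign of $T$ is immaterial, because $u(t)\mapsto\overline{e^{i\Delta}u(-t)}$ maps solutions to solutions. Norm inflation implies that the data-to-solution map $H^s\to C_tH^s_x((-T_0,T_0))$ cannot be continuous at $0$ for any $T_0>0$.

\subsection*{Outline of main results}
We reprove the two norm inflation theorems of \cite{K}, each in a larger range and for every $\gamma\in\R$. No result of \cite{K} is assumed.
\begin{enumerate}[(I)]
\item Theorem~\ref{thm:neg} contains \cite[Theorem 1.4]{K}, which treats $d=1$, $p=2$, and $s<-\frac32$.
\item Theorem~\ref{thm:pos} contains \cite[Theorem 1.7]{K}, which treats $1\le s<s_i$.
\end{enumerate}

Both proofs start from a form of the integrated scaling of \cite{CHL,K}. For data of amplitude $A$ and frequency $N$, we remove the linear flow and rescale. This gives an ordinary differential equation in a new time $\tau$, in which $\sigma$ ranges over
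\[
[\mu\tau,\ \mu\tau+N^2],\qquad\mu=\gamma N^4A^{-p}.
\]
The net dispersion does nothing except translate this window.

\subsection{Negative regularity}

\begin{theorem}\label{thm:neg}
Let $d=1$, $p=2$, and $\gamma\in\R$. Then norm inflation occurs in $H^s$ for all $s<-\frac76$.
\end{theorem}

In particular, inflation persists above $s_i=-\frac32$. As in \cite{K}, the cause is a transfer from high to low frequencies in the first Picard iterate. The proof there follows Kishimoto \cite{Kishimoto} and Oh \cite{Oh}: it expands the solution in a power series and bounds every term by induction, keeping track of Fourier supports.

We instead follow the zero frequency in a weighted space, as Christ, Colliander, and Tao \cite{CCT} do for NLS. In that space the dispersive estimate shows that the rescaled vector field has Lipschitz constant $O(\log N)$. This bounds the whole remainder at once. The compatibility of the weight with the nonlinearity of \eqref{GT} was observed by Murphy and Van Hoose \cite{MVH}.

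\subsection{Positive regularity}

\begin{theorem}\label{thm:pos}
Let $p\ge2$ be even, $d\ge1$, and $\gamma\in\R$. Then norm inflation occurs in $H^s$ for all $\frac12<s<s_i$.
\end{theorem}

The proof in \cite{K} combines the second-order virial identity with conservation of energy. It then derives energy equipartition when $\gamma<0$ and blowup when $\gamma>0$.

We return to the small-dispersion strategy of \cite{CCT}. The condition $s<s_i$ allows $\mu\to0$ with small data in $H^s$, so that the window converges to $[0,\infty)$. Unlike for NLS, we have no formula for the solutions of the limit equation, but none is needed. If a solution stayed bounded in $H^s$, its variance would decrease backward in time at a definite rate and become negative. Only the first derivative of the variance enters. Its formula is due to Choi, Hong, and Lee \cite{CHL} in one dimension and appears in \cite[\S6.1]{K} in general; we include a short derivation.

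We run this argument in $k\le3$ of the variables, where an $H^s$ bound prevents breakdown, and let the data vary slowly in the others. (Ill-posedness is also transferred from a lower dimension in \cite{CCT}, for wave equations.) The purpose of this step is to keep the solution smooth until the time of inflation. Existence up to that time is taken as a supposition in \cite[\S6.3]{K}, and since $s<s_m$, the local theory does not derive it from an $H^s$ bound.

\subsection*{Notation}
We use the unitary Fourier transform and write $\jb{x}=(1+|x|^2)^{1/2}$. The space $X^m$ is defined by the norm
\[
\|f\|_{X^m}=\|f\|_{H^m}+\|xf\|_{L^2}.
\]
Implicit constants may depend on $d$, $p$, $\gamma$, Sobolev exponents, and fixed profiles. They never depend on $\sigma$ or on the scaling parameters $A,N,\nu$.

\section{Preliminaries and linear theory}

Besides Sobolev embedding and the theorems of Picard and Gr\"onwall for ordinary differential equations in Banach spaces, we use two textbook estimates; see \cite[Chapter 2 and Lemma A.8]{Tao}. They are the dispersive estimate and the product estimate on $\R^n$:
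\begin{align}
\|e^{i\sigma\Delta}f\|_{L^\infty}&\lesssim\jb{\sigma}^{-n/2}\big(\|f\|_{L^1}+\|\widehat f\|_{L^1}\big),\label{disp}\\
\|fg\|_{H^m}&\lesssim\|f\|_{H^m}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^m},\qquad m\ge0.\label{prod}
\end{align}
The first has the following standard consequence.

\begin{lemma}[Strichartz estimate]\label{lem:str}
If $kp>4$ and $s>\frac k2-\frac2p$, then
\[
\|e^{i\sigma\Delta}f\|_{L^p_\sigma L^\infty(\R\times\R^k)}\lesssim\|f\|_{H^s(\R^k)}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and set $Bf=e^{i\sigma\Delta}\chi(-i\nabla)f$. By \eqref{disp}, $BB^*$ is a spacetime convolution with a kernel of size $O(\jb{\sigma}^{-k/2})$. Since $\jb{\sigma}^{-k/2}\in L^{p/2}(\R)$, Young's inequality gives $BB^*:L^{p'}L^1\to L^pL^\infty$, and hence $B:L^2\to L^pL^\infty$. By scaling, $\|e^{i\sigma\Delta}f\|_{L^pL^\infty}\lesssim M^{\frac k2-\frac2p}\|f\|_{L^2}$ when $\widehat f$ is supported in $|\xi|\le M$. Now sum over dyadic $M\ge1$.
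\end{proof}

Write $x=(y,z)\in\R^k\times\R^{d-k}$ and $\Delta_\nu=\Delta_y+\nu^2\Delta_z$ for $0\le\nu\le1$. Define the real-multilinear operator
\[
Q^\nu_\sigma(f_0,\dots,f_p)=e^{-i\sigma\Delta_\nu}\big[h_0\overline{h_1}h_2\cdots\overline{h_{p-1}}h_p\big],\qquad h_j=e^{i\sigma\Delta_\nu}f_j,
\]
and put $Q^\nu_\sigma(f)=Q^\nu_\sigma(f,\dots,f)$. When $\nu=1$, the splitting of $x$ is irrelevant and we omit the superscript. Other values of $\nu$ are needed only in Section~\ref{sec:lift}.

\begin{lemma}\label{lem:Q}
Let $m>\frac d2$ be an integer. For $f_j\in H^m$, the function $Q^\nu_\sigma(f_0,\dots,f_p)\in H^m$ depends continuously on $(\sigma,\nu)$, and
\begin{equation}\label{tame}
\|Q^\nu_\sigma(f_0,\dots,f_p)\|_{H^m}\lesssim\sum_{j=0}^p\|f_j\|_{H^m}\prod_{l\ne j}\|e^{i\sigma\Delta_\nu}f_l\|_{L^\infty}.
\end{equation}
For $\nu=1$, the same statements hold with $X^m$ in place of $H^m$.
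\end{lemma}

\begin{proof}
The propagators are isometries of $H^m$, strongly continuous in $(\sigma,\nu)$. So the statements in $H^m$ follow from \eqref{prod} and $H^m\subset L^\infty$. For the weight, recall that $e^{i\sigma\Delta}x=(x+2i\sigma\nabla)e^{i\sigma\Delta}$. The product rule then gives
\[
xQ_\sigma(f_0,\dots,f_p)=\sum_{j=0}^p(-1)^jQ_\sigma(f_0,\dots,xf_j,\dots,f_p).
\]
In the $j$th term, place $e^{i\sigma\Delta}(xf_j)$ in $L^2$ and the other factors in $L^\infty$.
\end{proof}

\begin{lemma}[Rescaling]\label{lem:scale}
Let $A,N>0$, $0<\nu\le1$, and $\mu=\gamma N^4A^{-p}$. Let $I\ni0$ be a compact interval and $m>\frac d2$ an integer. Suppose that $w\in C^1(I;H^m)$ has $w(0)\in\Schwartz$ and solves
\begin{equation}\label{ODE}
w_\tau=G(\tau,w),\qquad G(\tau,f)=i\int_{\mu\tau}^{\mu\tau+N^2}Q^\nu_\sigma(f)\,d\sigma.
\end{equation}
Set $(Sf)(y,z)=f(Ny,\nu Nz)$. Then
\begin{equation}\label{u}
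u(t)=Ae^{i\gamma t\Delta}Sw(\tau),\qquad t=N^2A^{-p}\tau,\quad\tau\in I,
\end{equation}
is a smooth solution of \eqref{GT}.
\end{lemma}

\begin{proof}
From $e^{i\sigma\Delta}S=Se^{iN^2\sigma\Delta_\nu}$ and $N^2\gamma t=\mu\tau$ we get
\[
Q_\sigma(e^{i\gamma t\Delta}Sf)=e^{i\gamma t\Delta}SQ^\nu_{N^2\sigma+\mu\tau}(f).
\]
Hence the left side of \eqref{GT} equals $iA^{p+1}N^{-2}e^{i\gamma t\Delta}S[w_\tau-G(\tau,w)]=0$.

For each integer $m'\ge m$, Lemma~\ref{lem:Q} shows that $G$ is continuous, is Lipschitz in $f$ on bounded subsets of $H^{m'}$, and obeys $\|G(\tau,f)\|_{H^{m'}}\lesssim N^2\|f\|_{H^m}^p\|f\|_{H^{m'}}$. By Picard and Gr\"onwall, $w\in C^1(I;H^{m'})$.
\end{proof}

\section{Norm inflation at negative regularity}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Fix $\phi$ such that $\widehat\phi\in C_c^\infty((0,\infty))$ is nonnegative, and is positive on $[1,2]$. Fix $0<\delta<-s-\frac76$. For $N\to\infty$, take
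\[
\nu=1,\qquad A=N^{\frac53+\delta},\qquad\tau_0=N^{-\frac23},\qtq{so that}\mu\tau_0=\gamma N^{-2\delta}\to0.
\]

{\em The remainder.} In one dimension, $\|f\|_{L^1}+\|\widehat f\|_{L^1}\lesssim\|f\|_{X^1}$. Thus \eqref{disp} and Lemma~\ref{lem:Q} give
\[
\|Q_\sigma(f_0,f_1,f_2)\|_{X^1}\lesssim\jb{\sigma}^{-1}\|f_0\|_{X^1}\|f_1\|_{X^1}\|f_2\|_{X^1}.
\]
The integral of $\jb{\sigma}^{-1}$ over any interval of length $N^2$ is $O(\log N)$. So on the unit ball about $\phi$ in $X^1$, both the size and the Lipschitz constant of $G(\tau,\cdot)$ are $O(\log N)$. For large $N$, the solution of \eqref{ODE} with $w(0)=\phi$ therefore exists on $[0,\tau_0]$ and satisfies
\begin{equation}\label{picard}
\|w(\tau)-\phi\|_{X^1}\lesssim\tau\log N,\qquad
\Big\|w(\tau_0)-\phi-\int_0^{\tau_0}G(\tau,\phi)\,d\tau\Big\|_{X^1}\lesssim(\tau_0\log N)^2.
\end{equation}

{\em The first iterate.} We compute
\[
\widehat{Q_\sigma(\phi)}(0)=\frac1{2\pi}\iint e^{2i\sigma ab}\,\widehat\phi(a)\widehat\phi(b)\widehat\phi(a+b)\,da\,db.
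\]
Hence $i\widehat{Q_\sigma(\phi)}(0)=g'(\sigma)$, where
\[
g(\sigma)=\frac1{4\pi}\iint\frac{e^{2i\sigma ab}}{ab}\,\widehat\phi(a)\widehat\phi(b)\widehat\phi(a+b)\,da\,db.
\]
The function $g$ is continuous and $g(0)>0$. Also $g(\sigma)\to0$ as $\sigma\to\infty$, by the Riemann--Lebesgue lemma in $a$ and dominated convergence in $b$. Since $\widehat\phi(0)=0$ and $\mu\tau_0\to0$, the second bound in \eqref{picard} yields
\[
\widehat w(\tau_0,0)=\int_0^{\tau_0}\big[g(\mu\tau+N^2)-g(\mu\tau)\big]\,d\tau+o(\tau_0)=-g(0)\tau_0+o(\tau_0).
\]
By Cauchy--Schwarz, $|\widehat f(\xi)-\widehat f(0)|\le|\xi|^{1/2}\|xf\|_{L^2}$. Apply this to $f=w(\tau_0)-\phi$, recalling that $\widehat\phi$ vanishes near $0$. The first bound in \eqref{picard} gives
\[
|\widehat w(\tau_0,\xi)|\ge|\widehat w(\tau_0,0)|-CN^{-\frac12}\tau_0\log N\gtrsim\tau_0\qtq{for}|\xi|\le N^{-1}.
\]

{\em The norms.} Let $u$ be given by \eqref{u}, and put $T=N^2A^{-2}\tau_0=N^{-2-2\delta}$. For $|\xi|\le1$,
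\[
|\widehat u(T,\xi)|=AN^{-1}|\widehat w(\tau_0,\xi/N)|\gtrsim AN^{-1}\tau_0=N^\delta.
\]
Thus $\|u(T)\|_{\dot H^s}\ge\|u(T)\|_{H^s}\gtrsim N^\delta\to\infty$, while $T\to0$ and
\[
\|u(0)\|_{H^s}\le\|u(0)\|_{\dot H^s}=N^{s+\frac76+\delta}\|\phi\|_{\dot H^s}\to0.\qedhere
\]
\end{proof}

\section{Norm inflation at positive regularity}

Let $k$ be the least integer with $kp>4$. Then $k\le1+\frac4p\le3$, so Lemma~\ref{lem:str} applies on $\R^k$ for every $s>\frac12$. We study the zero-dispersion equation
\begin{equation}\label{model}
V_\tau=i\int_0^\infty Q_\sigma(V)\,d\sigma,\qquad V=V(\tau,y),\quad y\in\R^k.
\end{equation}

\subsection{A first-order virial identity}

\begin{lemma}\label{lem:virial}
Let $f\in X^m(\R^k)$ for all $m$, and let $F(\sigma)=\frac1{p+2}\int|e^{i\sigma\Delta}f|^{p+2}\,dy$. Then
\[
2\Re\int|y|^2\,iQ_\sigma(f)\,\overline f\,dy=\big(8\sigma^2F\big)'+4(kp-4)\,\sigma F.
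\]
\end{lemma}

\begin{proof}
Put $h=e^{i\sigma\Delta}f$ and $J=y+2i\sigma\nabla$, so that $e^{i\sigma\Delta}y=Je^{i\sigma\Delta}$. By unitarity, the left side is $-2\Im\int J(|h|^ph)\cdot\overline{Jh}\,dy$. We have $J(|h|^ph)=|h|^pJh+2i\sigma h\nabla|h|^p$, and the first summand contributes nothing to the imaginary part. What remains is
\[
-4\sigma\int\nabla|h|^p\cdot\Re\big(h\,\overline{Jh}\big)\,dy
=-4\sigma\int|h|^2\,y\cdot\nabla|h|^p\,dy+8\sigma^2\int\nabla|h|^p\cdot\Im(\overline h\nabla h)\,dy.
\]
Integrate by parts, using
\[
|h|^2\nabla|h|^p=\tfrac p{p+2}\nabla|h|^{p+2}\qtq{and}\nabla\cdot\Im(\overline h\nabla h)=-\tfrac12\partial_\sigma|h|^2.
\]
This is justified because $h$ lies in every $X^m$. The result is $4kp\,\sigma F+8\sigma^2F'$, which is the right side.
\end{proof}

\subsection{Growth in the zero-dispersion limit}

\begin{proposition}\label{prop:growth}
Let $V_0\in\Schwartz(\R^k)$ with $\|V_0\|_{L^2}=1$. There are $\tau_*\in[-\infty,0)$ and a solution $V$ of \eqref{model} with $V(0)=V_0$, belonging to $C^\infty((\tau_*,0];X^m)$ for all $m$, such that
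\[
\sup_{\tau_*<\tau\le0}\|V(\tau)\|_{\dot H^s}=\infty\qtq{for every}s>\tfrac12.
\]
\end{proposition}

\begin{proof}
For $m\ge2$ and $s>\frac12$, Lemmas \ref{lem:str} and \ref{lem:Q} and H\"older's inequality give
\begin{equation}\label{integrated}
\int_0^\infty\|Q_\sigma(f_0,\dots,f_p)\|_{X^m}\,d\sigma\lesssim\sum_{j=0}^p\|f_j\|_{X^m}\prod_{l\ne j}\|f_l\|_{H^s}.
\end{equation}
Taking $s=1$, we see that the right side of \eqref{model} is the diagonal of a bounded multilinear map on $X^m$. Picard's theorem gives a maximal backward solution $V\in C^\infty((\tau_*,0];X^m)$. By \eqref{integrated} and Gr\"onwall,
\[
\|V(\tau)\|_{X^m}\le\|V_0\|_{X^m}\exp\Big(C_{m,s}\int_\tau^0\|V(\tau')\|_{H^s}^p\,d\tau'\Big).
\]
So $\tau_*$ does not depend on $m$, and $\tau_*=-\infty$ if $V$ is bounded in $H^s$. Moreover $\|V(\tau)\|_{L^2}=1$, because $\int Q_\sigma(f)\overline f\,dy$ is real.

Suppose that $V$ is bounded in $\dot H^s$ for some $s>\frac12$. Then it is bounded in $H^s$, and so $\tau_*=-\infty$. Let $v(\tau)=\int|y|^2|V(\tau)|^2\,dy$. Integrate Lemma~\ref{lem:virial} over $0\le\sigma\le L$ and discard the boundary term $8L^2F(L)\ge0$. Letting $L\to\infty$, which \eqref{integrated} permits, we obtain
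\begin{equation}\label{monotone}
v'(\tau)\ge\frac{4(kp-4)}{p+2}\int_0^\infty\sigma\,\|e^{i\sigma\Delta}V(\tau)\|_{L^{p+2}}^{p+2}\,d\sigma.
\end{equation}
In particular, $v(\tau)\le v(0)$ for $\tau\le0$. With $R=2\sqrt{v(0)}$, this gives $\|V(\tau)\|_{L^2(|y|>R)}\le\frac12$.

Since $|e^{i\theta}-1|\le2|\theta|^{1/4}$, there is $\sigma_0>0$ such that
\[
\|e^{i\sigma\Delta}V(\tau)-V(\tau)\|_{L^2}\le2\sigma^{\frac14}\|V(\tau)\|_{H^s}\le\tfrac14\qtq{for}0\le\sigma\le\sigma_0,\ \tau\le0.
\]
For these $\sigma$ and $\tau$, the function $e^{i\sigma\Delta}V(\tau)$ has $L^2$ norm $1$ on $\R^k$ and at most $\frac34$ on $|y|>R$. Its $L^2$ norm on $|y|\le R$ is therefore at least $\frac14$. By H\"older's inequality, its $L^{p+2}$ norm has a positive lower bound depending only on $R$, $k$, and $p$.

Now \eqref{monotone} gives $v'\ge c>0$ on all of $(-\infty,0]$. This contradicts $v\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{sec:lift}

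\begin{proof}
Fix $\frac12<s<s_i$ and $\epsilon>0$. Since $s_i>\frac12$, we have $d>1+\frac8p>k$. We work in $H^d(\R^d)$, which embeds in $H^s$.

{\em The limiting solution.} Take $V$ from Proposition~\ref{prop:growth}. Let $\psi\in C_c^\infty(\R^{d-k})$ satisfy $0\le\psi\le1$, with $\psi=1$ on a unit cube. Define
\[
W(\tau,y,z)=\psi(z)\,V\big(\psi(z)^p\tau,\,y\big),\qquad\tau_*<\tau\le0.
\]
By the chain rule and the smoothness of $V$, we have $W\in C^1((\tau_*,0];H^d)$. The operator $Q^0_\sigma$ acts in $y$ for each fixed $z$ and is homogeneous of degree $p+1$. So \eqref{model} implies
\begin{equation}\label{W}
W_\tau=i\int_0^\infty Q^0_\sigma(W)\,d\sigma,\qquad W(0)=\psi(z)V_0(y)\in\Schwartz(\R^d).
\end{equation}
Restricting $z$ to the cube shows that $\||\nabla_y|^sW(\tau)\|_{L^2}\ge\|V(\tau)\|_{\dot H^s}$. By Proposition~\ref{prop:growth}, we may fix first $\kappa>0$ and then $\tau_0\in(\tau_*,0)$ so that
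\begin{equation}\label{choice}
\kappa\|W(0)\|_{H^s}<\epsilon\qtq{and}\kappa\big\||\nabla_y|^sW(\tau_0)\big\|_{L^2}>\epsilon^{-1}.
\end{equation}

{\em The parameters.} For $N\to\infty$, take
\[
\nu=\frac1{\log N},\qquad A=\kappa N^{\frac d2-s}\nu^{\frac{d-k}2}.
\]
Because $s<s_i$,
\[
N^4A^{-p}=\kappa^{-p}N^{-p(s_i-s)}(\log N)^{\frac{p(d-k)}2}\to0.
\]
Hence $\mu\to0$ and $T:=N^2A^{-p}\tau_0\to0$. Write $G_N$ for the vector field in \eqref{ODE}, and $w_N$ for its solution with $w_N(0)=W(0)$.

{\em Convergence.} Let $\widetilde f(y,\zeta)$ be the Fourier transform of $f$ in $z$. Fourier inversion gives a bound independent of $\nu$:
\[
\|e^{i\sigma\Delta_\nu}f\|_{L^\infty}\le\Phi_f(\sigma):=\int\|e^{i\sigma\Delta_y}\widetilde f(\cdot,\zeta)\|_{L^\infty_y}\,d\zeta.
\]
By Minkowski's inequality, Lemma~\ref{lem:str}, and Cauchy--Schwarz with $\jb{\zeta}^{1-d}\in L^2(\R^{d-k})$,
\[
\|\Phi_f\|_{L^p(\R)}\lesssim\int\|\widetilde f(\cdot,\zeta)\|_{H^1_y}\,d\zeta\lesssim\|f\|_{H^d}.
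\]
Inserting this in \eqref{tame}, we find
\begin{equation}\label{uniform}
\int_\R\|Q^\nu_\sigma(f_0,\dots,f_p)\|_{H^d}\,d\sigma\lesssim\prod_{j=0}^p\|f_j\|_{H^d},\qquad
\|Q^\nu_\sigma(f)\|_{H^d}\lesssim\Phi_f(\sigma)^p\|f\|_{H^d}.
\end{equation}
By the first bound, the maps $G_N(\tau,\cdot)$ are bounded and Lipschitz on each ball of $H^d$, uniformly in $N$ and $\tau$.

For fixed $\tau$, the window $[\mu\tau,\mu\tau+N^2]$ converges to $[0,\infty)$. For fixed $\sigma$ and $f$, Lemma~\ref{lem:Q} gives $Q^\nu_\sigma(f)\to Q^0_\sigma(f)$ in $H^d$. The second bound in \eqref{uniform} is an integrable majorant, so \eqref{W} and dominated convergence give $G_N(\tau,W(\tau))\to W_\tau(\tau)$ in $H^d$. By bounded convergence,
\[
e_N:=\int_{\tau_0}^0\|G_N(\tau,W(\tau))-W_\tau(\tau)\|_{H^d}\,d\tau\to0.
\]
Let $\Lambda$ be a common Lipschitz constant of the $G_N(\tau,\cdot)$ on the ball of radius $1+\sup_{[\tau_0,0]}\|W\|_{H^d}$. On any interval $[\tau,0]\subset[\tau_0,0]$ where $w_N$ exists and $\|w_N-W\|_{H^d}\le1$, Gr\"onwall's inequality gives
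\[
\|w_N-W\|_{H^d}\le e_N\exp(\Lambda|\tau_0|).
\]
For large $N$ the right side is less than $1$. By continuation, $w_N$ exists on all of $[\tau_0,0]$, and $w_N(\tau_0)\to W(\tau_0)$ in $H^d$.

{\em The norms.} Let $u$ be the smooth solution \eqref{u} built from $w_N$. For $N\ge1$ and $\nu\le1$, Plancherel's theorem and the choice of $A$ give
\[
\kappa\big\||\nabla_y|^sf\big\|_{L^2}\le\|ASf\|_{\dot H^s}\le\|ASf\|_{H^s}\le\kappa\|f\|_{H^s}.
\]
Apply this with $f=W(0)$ and with $f=w_N(\tau_0)$. For large $N$, we have $|T|<\epsilon$, and \eqref{choice} yields
\[
\|u(0)\|_{\dot H^s}\le\|u(0)\|_{H^s}<\epsilon\qtq{and}\|u(T)\|_{H^s}\ge\|u(T)\|_{\dot H^s}>\epsilon^{-1}.\qedhere
\]
\end{proof}

\subsection{Remark on the inter-critical range}
The range $\frac12<s<\min(s_i,1)$ in Theorem~\ref{thm:pos} was left open in \cite{K}. We do not prove the full conjecture. The obstacle at small positive $s$ is Lemma~\ref{lem:str}: below $\frac k2-\frac2p$, we do not know that an $H^s$ bound prevents solutions of \eqref{model} from breaking down.

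\end{document}
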